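\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmA}{Theorem (Theorem \ref{packets})}
\newtheorem*{thmB}{Theorem (Theorem \ref{main})}
\newtheorem*{thmC}{Theorem (Corollary \ref{labels})}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\gm}{\mathbf{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
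\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Dfp}{D_{\mathrm{fp}}}
\newcommand{\Dc}{D^b_{\mathrm{coh}}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Langlands correspondences for groups with adjoint group $\PGL_2^n$]{Mod-$p$ and Categorical Langlands Correspondences for $\UU(1,1)$ and all Groups over $\qp$ with Adjoint Group $\PGL_2^n$}
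\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\qp$ whose adjoint group is a product of copies of $\PGL_2$. For every $p$, we match the supercuspidal $L$-packets of mod-$p$ representations of $G$ with the elliptic Langlands parameters. For $p\geq 5$, we embed the derived category of smooth $p$-power torsion representations of $G$, with no condition on the central character, in a category of twisted sheaves on the moduli stack of parameters. No twist is needed if the center is connected, as it is for $\UU(1,1)$. The embedding indexes the members of each supercuspidal packet by representations of the centralizer of its parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mod-$p$ Local Langlands Program began with the classification of the irreducible representations of $\GL_2(\qp)$ by Barthel--Livn\'e and Breuil (\cite{BL94}, \cite{Br03}). Abdellatif then treated $\SL_2(\qp)$ in \cite{Ab14}. In \cite{Ko16}, Kozio\l{} classified the irreducible representations of the unramified group $\UU(1,1)(\mathbb{Q}_{p^2}/\qp)$ and gave an explicit bijection between its supercuspidal $L$-packets and the regular endoscopic parameters. Deformations of the nonsupercuspidal part of his correspondence are studied in \cite{ADRW}, and $p$-adic packets for $\SL_2(\qp)$ in \cite{BS}.

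Such bijections are now expected to come from a fully faithful functor, from smooth representations to coherent sheaves on a stack of $(\varphi,\Gamma)$-modules (\cite{EGH}). For $\GL_2(\qp)$ with $p\geq5$ and a fixed central character, this functor was constructed by Johansson--Newton--Wang-Erickson on locally admissible representations (\cite{JNWE}), and by Dotto--Emerton--Gee on all smooth representations (\cite{DEG}).

In this article we extend Kozio\l's theorem to a class of groups of unbounded rank, and we lift it to such a functor. Let $\bG$ be any connected reductive group over $\qp$ with adjoint group $\PGL_2^n$, and put $G=\bG(\qp)$. The center may be disconnected or wildly ramified. Examples are $\UU(1,1)$ and $\mathrm{GU}(1,1)$ for any quadratic extension of $\qp$, the split groups $\GL_2$, $\SL_2$, $\mathrm{SO}_4$ and $\mathrm{GSpin}_4$, and their products.

Section 3 contains the formal results on derived categories that we need. In Sections 4 and 5 we classify the irreducible admissible representations of $G$ over $\fpb$ and prove the following, for every prime $p$.

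\begin{thmA}
There is an explicit bijection between the $L$-packets of irreducible admissible supercuspidal representations of $G$ and the equivalence classes of elliptic Langlands parameters. It is compatible with twisting by characters.
\end{thmA}

In Section 6 we assume $p\geq 5$ and compute the moduli stack $\cX_G$ of parameters. The main step is a version of Tate's lifting theorem for families of $(\varphi,\Gamma)$-modules. We obtain a gerbe over $\cX_G$ banded by the center $\mu=\{\pm1\}^n$ of the simply connected cover of $\wh G^{\mathrm{der}}$. Each character $w$ of $\mu$ thus defines a category $\Dc(\cX_G)_w$ of twisted sheaves, which is $\Dc(\cX_G)$ when $w=1$. Let $\cZ$ be the group of Galois invariants in the center of $\wh G$. For a character $\kappa$ of $\cZ$, put
$$w_\kappa(e)=e_1\cdots e_n\,\kappa(e)\qquad (e\in\mu).$$
Let $\Lambda$ be $\fpb$ or $W(\fpb)$. We write $\Dfp(G)$ for the thick subcategory of the derived category of smooth $p$-power torsion $\Lambda$-representations generated by the compact inductions of finite length representations of compact open subgroups. Our main result is proved in Section 7.

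\begin{thmB}
Suppose $p\geq5$. For every $\kappa$ there is a $\Lambda$-linear, exact, fully faithful functor
$$\fA_\kappa:\Dfp(G)\longrightarrow \Dc(\cX_G)_{w_\kappa}.$$
It induces a fully faithful functor from the derived category of all smooth $p$-power torsion representations of $G$ to $\operatorname{Ind}\Dc(\cX_G)_{w_\kappa}$. If the center of $\bG$ is connected, then $\kappa$ can be chosen with $w_\kappa=1$.
\end{thmB}

No central character is fixed here, so the theorem goes beyond \cite{DEG} even for $\GL_2(\qp)$. It also describes the interior of the packets. Let $S_\Phi$ be the centralizer in $\wh G$ of a parameter $\Phi$. We state the result in the untwisted case.

\begin{thmC}
Suppose $p\geq5$ and $w_\kappa=1$. Then $\fA_\kappa$ induces an equivalence between the finite length representations with admissible supercuspidal constituents and the coherent sheaves of weight $\kappa$ supported at finitely many elliptic parameters. The members of the packet of $\Phi$ correspond to the irreducible representations of $S_\Phi$ on which $\cZ$ acts by $\kappa$.
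\end{thmC}

We finish by checking that this recovers Kozio\l's bijection for $\UU(1,1)(\mathbb{Q}_{p^2}/\qp)$, and by making the ramified unitary groups explicit.

The deep input is the theorem of the preprint \cite{DEG}, which we quote as Theorem \ref{DEG}. Obtaining packets by restriction goes back to Labesse--Langlands (\cite{LL79}). The authors of \cite{JNWE} mention a plan to deduce results for $\SL_2(\qp)$ from $\GL_2(\qp)$, and they expect the condition on the central character to be removable. Our twisted centralizers are modeled on those of Kaletha (\cite{Ka16}), and our treatment of tori parallels the $\ell$-adic one in \cite{Zou}.

\vspace{\baselineskip}
\noindent\textbf{Remark on Terminology.} A representation is \emph{supercuspidal} if it is not a subquotient of the induction of an irreducible admissible representation from a proper parabolic subgroup. For $\GL_2(\qp)$ we also say \emph{supersingular}. Our parameters take values in the $C$-group of \cite{BG}, as in the appendix of \cite{Ko16}.

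\section{Notation}

Let $\gal$ and $\cW$ be the absolute Galois group and the Weil group of $\qp$. We identify the residue field of $\overline{\mathbb{Q}}_p$ with $\fpb$. Class field theory is normalized so that uniformizers correspond to geometric Frobenius elements. We write $\varepsilon$ for the cyclotomic character and $\omega$ for its reduction, or for the Teichm\"uller lift of this reduction. Determinants and scalars on $\GL_2^n$ are taken coordinatewise.

\begin{lemm}\label{model}
There are a torus $\bS$ over $\qp$ and homomorphisms $i:\gm^n\to\bS$ and $N:\bS\to\gm^n$, with $N(i(a))=a^2$, such that
$$\bG\cong\{(g,t)\in\GL_2^n\times\bS:\det(g)N(t)=1\}\big/\{(a,i(a)^{-1}):a\in\gm^n\}.$$
The center of $\bG$ is isomorphic to $\ker N$.
\end{lemm}

\begin{proof}
Let $\mathbf Z$ be the center, so that $\bG=(\SL_2^n\times\mathbf Z)/\mu_2^n$. Put $\bS=(\gm^n\times\mathbf Z)/\mu_2^n$, $i(a)=[a,1]$ and $N[a,z]=a^2$. The group $\mathbf Z$ is generated by its identity component and the image of $\mu_2^n$, so $\bS$ is a torus. The isomorphism is induced by $(g,[a,z])\mapsto[ga,z]$.
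\end{proof}

Put $S=\bS(\qp)$ and $\wt G=\GL_2(\qp)^n\times S$. Define $\delta:\wt G\to(\qp^\times)^n$ by $\delta(g,t)=\det(g)N(t)$. Let $G^\sharp$ be the kernel of $\delta$, and let $G^\flat$ be the preimage of the squares, a normal subgroup of finite index. By Hilbert's Theorem 90, $G$ is the quotient of $G^\sharp$ by the elements $(a,i(a)^{-1})$. Viewing $(\qp^\times)^n$ as the center of $\GL_2(\qp)^n$, we have
$$G^\flat=G^\sharp\cdot(\qp^\times)^n,\qquad G^\sharp\cap(\qp^\times)^n=\{\pm1\}^n.$$
This gives the following, for any smooth character $\zeta$ of $(\qp^\times)^n$:
\begin{equation}\label{extend}
\parbox{0.85\textwidth}{a smooth representation of $G$ on which $\{\pm1\}^n$ acts by $\zeta$ is the same thing as a smooth representation of $G^\flat$ on which $(a,i(b))$ acts by $\zeta(ab)$.}
\end{equation}

When $p$ is odd, we put $V=\Hom(\qp^\times,\{\pm1\})$, a group of order $4$. By means of $\delta$, the group $V^n$ is the character group of $\wt G/G^\flat$.

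\section{Derived Categories}

In this section $p$ is odd, and derived categories are stable $\infty$-categories.

\subsection{Preliminaries}
Let $H$ be a $p$-adic Lie group, $C$ a closed central subgroup, and $\xi:C\to\mu_{p-1}(\zp)$ a smooth character. Let $R$ be $\zp$ or $\Lambda$. We write $\Rep_R(H,\xi)$ for the category of smooth representations of $H$ on $p$-power torsion $R$-modules on which $C$ acts by $\xi$.

\begin{defi}
We let $\Dfp(H,\xi)_R$ be the thick subcategory of $D^b(\Rep_R(H,\xi))$ generated by the representations $\cind_K^H(\sigma)$. Here $K\supset C$ is open, $K/C$ is compact, and $\sigma$ has finite length over $R$. We omit $R$ when $R=\Lambda$, and $\xi$ when $C=1$.
\end{defi}

If $K/C$ is pro-$p$, then $\xi$ extends uniquely to a character $\xi_K:K\to\mu_{p-1}(\zp)$. Put $e_K=\cind_K^H(\xi_K\otimes R/p)$. These objects already generate $\Dfp(H,\xi)_R$. Indeed, any $\sigma$ is a summand of the induction of its restriction to the preimage of a Sylow pro-$p$ subgroup, and that restriction is an iterated extension of copies of one character.

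Our formal stacks are colimits $\cX=\varinjlim\cX_m$, along nilpotent thickenings, of Noetherian algebraic stacks with affine diagonal on which $p$ is nilpotent. We put $\Dc(\cX)=\varinjlim\Dc(\cX_m)$. This is the bounded derived category of coherent sheaves on $\cX$. We call $\cX$ \emph{flat} if it has a smooth cover by $\Spf A$, with $A$ Noetherian, adic and $p$-torsion free.

\subsection{Products}
We use the tensor product of small, idempotent complete, $\zp$-linear stable $\infty$-categories. It is generated by pairs of objects, and its mapping complexes are the derived tensor products of those of the factors. In particular, a tensor product of fully faithful functors is fully faithful. The symbol $\boxtimes^L$ denotes the derived exterior product over $\zp$.

\begin{lemm}\label{kunG}
The functor $\boxtimes^L$ induces an equivalence
$$\Dfp(H_1,\xi_1)_{\zp}\otimes_{\zp}\Dfp(H_2,\xi_2)\xrightarrow{\ \sim\ }\Dfp(H_1\times H_2,\xi_1\xi_2).$$
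\end{lemm}

\begin{proof}
The derived product is formed among all smooth representations, where there are enough $\zp$-flat objects. This is harmless, because injective torsion representations remain injective there. By Frobenius Reciprocity,
$$\RHom(e_K,\pi)=R\Gamma\big(K/C,\RHom_R(R/p,\pi\otimes\xi_K^{-1})\big).$$
The K\"unneth formula for continuous cochains with discrete coefficients therefore gives full faithfulness.

The object $e_{K_1}$ is the cone of $p$ on the $\zp$-free representation $\cind_{K_1}^{H_1}(\xi_{K_1})$, and $p$ kills $e_{K_2}$. Hence
$$e_{K_1}\boxtimes^L e_{K_2}\cong e_{K_1\times K_2}\oplus e_{K_1\times K_2}[1].$$
Every open pro-$p$ subgroup of $H_1/C_1\times H_2/C_2$ lies in the product of its projections. So the objects $e_{K_1\times K_2}$ generate the target.
\end{proof}

\begin{lemm}\label{kunX}
Let $\cX$ and $\cY$ be formal stacks. Assume that $\cX$ is flat and that each $\cX_m$ is of finite type over $\zp$. Then $\boxtimes^L$ induces a fully faithful functor
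$$\Dc(\cX)\otimes_{\zp}\Dc(\cY)\longrightarrow\Dc(\cX\times_{\zp}\cY).$$
\end{lemm}

\begin{proof}
Let $\mathcal P_m$ be the derived fiber product of $\cX_m$ and $\cY_m$ over $\zp$. For bounded coherent complexes $M,M'$ on $\cX_m$ and $Q,Q'$ on $\cY_m$, we have
$$\RHom_{\mathcal P_m}(M\boxtimes^LQ,M'\boxtimes^LQ')=\RHom(M,M')\otimes^L_{\zp}\RHom(Q,Q').$$
In the affine case this follows by resolving $M$ and $Q$ by finite free modules. The general case follows by smooth descent: the cosimplicial complexes involved are uniformly bounded below, so their totalizations commute with $\otimes^L_{\zp}$. Now pass to the colimit over $m$.

It remains to see that the $\mathcal P_m$ and their classical truncations define the same ind-stack. The structure sheaf of $\mathcal P_m$ has homotopy only in degrees $0$ and $1$, and $\pi_1$ is a $\operatorname{Tor}_1^{\zp}$. Let $\Spf A$ be a $p$-torsion free chart of $\cX$ with ideal of definition $I$. By the Artin--Rees lemma, for each $c$ the system $\big((A/I^m)[p^c]\big)_m$ is pro-zero. Since an abelian group of bounded exponent is a sum of cyclic groups, the sheaves $\pi_1$ form a pro-zero system. A map of $1$-truncated derived rings that vanishes on $\pi_1$ factors uniquely through $\pi_0$ of its source. So $\mathcal P_m\to\mathcal P_{m'}$ factors through the classical truncation of $\mathcal P_{m'}$ for $m'\gg m$.
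\end{proof}

\subsection{Descent}
If a finite $2$-group $B$ acts on one of our categories $\mathcal D$, we write $\mathcal D^{B}$ for the homotopy fixed points. Since $|B|$ is invertible, the morphism groups in $\mathcal D^B$ are the $B$-invariants of those in $\mathcal D$. Moreover, every object of $\mathcal D^B$ is a summand of one of the form $\bigoplus_{b\in B}b(M)$.

\begin{lemm}\label{descent}
\begin{enumerate}[(a)]
\item Let $H'\supset C$ be an open normal subgroup of $H$ such that $H/H'$ is finite and killed by $2$. Let its character group $B$ act by twisting. Then $\ind_{H'}^H$ induces an equivalence $\Dfp(H',\xi)\cong\Dfp(H,\xi)^B$.
\item If a finite $2$-group $B$ acts on $\cX$, then pullback induces an equivalence $\Dc([\cX/B])\cong\Dc(\cX)^B$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Induction and restriction are exact, are adjoint on both sides, and preserve $\Dfp$. The grading of $\ind(\pi)$ by $H/H'$ is a $B$-equivariant structure. The Mackey decomposition gives $\Hom(\ind\pi,\ind\pi')^B=\Hom(\pi,\pi')$, so the functor is fully faithful. It is essentially surjective because $\bigoplus_{\eta\in B}M\otimes\eta=\ind(M|_{H'})$.

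(b) The same argument applies to pullback and pushforward along the finite \'etale map $\cX\to[\cX/B]$.
\end{proof}

\section{Supercuspidal Representations}

In this section and the next, $p$ is arbitrary and representations of $p$-adic groups are over $\fpb$.

\subsection{The Group $\GL_2(\qp)$}
For $0\leq r\leq p-1$ and a smooth character $\vartheta$ of $\qp^\times$, put
$$\pi(r,0,\vartheta)=(\vartheta\circ\det)\otimes\cind_{\qp^\times\GL_2(\zp)}^{\GL_2(\qp)}(\operatorname{Sym}^r)/T.$$
Here $p$ acts trivially on $\operatorname{Sym}^r$, and $T$ is the usual Hecke operator, which is injective. Let $\omega_2$ be a fundamental character of level $2$. Let $\ind(\omega_2^{r+1})$ be the irreducible representation of $\gal$ with determinant $\omega^{r+1}$ whose restriction to inertia is $\omega_2^{r+1}\oplus\omega_2^{p(r+1)}$.

\begin{theo}[\cite{BL94}, \cite{Br03}]\label{breuil}
The irreducible admissible supersingular representations of $\GL_2(\qp)$ are the $\pi(r,0,\vartheta)$. The rule
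$$\Pi=\pi(r,0,\vartheta)\longmapsto\rho(\Pi)=\ind(\omega_2^{r+1})\otimes\vartheta$$
is a bijection from their isomorphism classes to those of the irreducible two-dimensional representations of $\gal$. The determinant of $\rho(\Pi)$ is $\omega$ times the central character of $\Pi$.
\end{theo}

\subsection{The Group $G$}
The irreducible admissible representations of $\wt G$ are the products
$$\Sigma=\Pi_1\boxtimes\cdots\boxtimes\Pi_n\boxtimes\chi,$$
where the $\Pi_j$ are irreducible and admissible and $\chi$ is a smooth character of $S$. We call $\Sigma$ \emph{balanced} if $\chi\circ i$ is the central character of $\Pi_1\boxtimes\cdots\boxtimes\Pi_n$. In that case $\Sigma|_{G^\sharp}$ factors through $G$, and we denote it by $\Sigma|_G$. We call $\Sigma$ \emph{supersingular} if every $\Pi_j$ is.

\begin{defi}
An \emph{$L$-packet} is an orbit of $\bG^{\mathrm{ad}}(\qp)=\PGL_2(\qp)^n$ on the isomorphism classes of irreducible admissible representations of $G$.
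\end{defi}

For $\UU(1,1)$ these are the orbits of $\mathrm{GU}(1,1)$, as in \cite{Ko16}.

\begin{prop}\label{clifford}
\begin{enumerate}[(a)]
\item If $\Sigma$ is balanced, then $\Sigma|_G$ is semisimple of finite length and its constituents form an $L$-packet. Every $L$-packet arises in this way.
\item Balanced representations $\Sigma$ and $\Sigma'$ give the same packet if and only if $\Sigma'\cong\Sigma\otimes(\vartheta\circ\delta)$ for a smooth character $\vartheta$ of $(\qp^\times)^n$.
\item A constituent of $\Sigma|_G$ is supercuspidal if and only if $\Sigma$ is supersingular.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{extend}, the first claim is Clifford's theorem for $G^\flat\subset\wt G$. Conversely, let $\pi$ be irreducible and admissible. It has a central character. Extend the resulting character of $\{\pm1\}^n$ to a smooth character $\zeta$ of $(\qp^\times)^n$, and view $\pi$ as a representation of $G^\flat$. Then $\ind_{G^\flat}^{\wt G}(\pi)$ is admissible of finite length. Any irreducible quotient $\Sigma$ of it is balanced and contains $\pi$.

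(b) The condition is clearly sufficient. Suppose the packets agree. The central characters of the $\GL_2(\qp)^n$-factors then agree on $\{\pm1\}^n$, so their ratio is a square. After a twist we may assume they are equal. Then $\Hom_{G^\flat}(\Sigma,\Sigma')$ is a nonzero finite-dimensional representation of the abelian group $\wt G/G^\flat$. An eigenvector gives the required isomorphism.

(c) Up to conjugacy, the parabolic subgroups of $G$ correspond to the subgroups $P_J\subset\wt G$ which are upper triangular in the factors $j\in J$. Since $P_JG^\sharp=\wt G$, parabolic induction commutes with restriction to $G^\sharp$. It is also exact.

If $\Pi_j$ is not supersingular, then $\Sigma$ is a subquotient of an induction from $P_{\{j\}}$. The inducing representation has finite length on the Levi subgroup of $G$, so no constituent of $\Sigma|_G$ is supercuspidal. Conversely, suppose a constituent is a subquotient of an induction of $\tau$ from the parabolic attached to $J\neq\emptyset$. Extend $\tau$ by $\zeta$ and induce it to the Levi subgroup of $P_J$. Then $\Sigma$ is a subquotient of the induction from $P_J$ of a constituent of the result. That constituent is an exterior product, so $\Pi_j$ is a subquotient of a principal series for $j\in J$.
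\end{proof}

\section{Galois Groups and Representations}

\subsection{$C$-groups}
Fix a finite Galois extension $L/\qp$ splitting $\bS$. Dual groups are taken over $\zp$. Let $\wh\imath:\wh S\to\gm^n$ and $\wh N:\gm^n\to\wh S$ be the duals of $i$ and $N$. Put
$$\mathbf H=\{(g,t,\nu)\in\GL_2^n\times\wh S\times\gm:\det g=\nu\,\wh\imath(t)\}\rtimes\Gal(L/\qp),$$
where the Galois group acts on $t$ only, and
$${}^CG=\mathbf H\big/\{(a,\wh N(a),1):a\in\gm^n\}.$$

Let us check that this is the $C$-group. By Lemma \ref{model}, the cocharacter lattice of a maximal torus of $\bG$ is the middle homology of a complex $\ZZ^n\to\ZZ^{2n}\oplus X_*(\bS)\to\ZZ^n$. The first map is split injective and the second is surjective. Dualizing, we find that $\wh G$ is the subgroup $\nu=1$ of the identity component of ${}^CG$. The map $([g,t],x)\mapsto[xg,t,x^2]$ identifies that component with the quotient of $\wh G\times\gm$ by $\mu_2$ used in \cite[\S5.3]{BG}.

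The center of $\wh G$ is $\ker\wh\imath$, so $\cZ$ is the diagonalizable group scheme $(\ker\wh\imath)^{\gal}$. The natural map from $\mu_2^n\subset\SL_2^n$ to $\cZ$ is $\wh N$. Finally,
\begin{equation}\label{square}
\mathbf H={}^CG\times_{\PGL_2^n}\GL_2^n.
\end{equation}

\subsection{Langlands Parameters for Tori}
We need Langlands' theorem with coefficients in a ring. A cocycle is \emph{smooth} if it is locally constant.

\begin{lemm}\label{langlands}
For every commutative $\zp$-algebra $A$ there is an exact sequence, natural in $A$ and $\bS$,
$$0\to\Ext^1(X_*(\bS)_{\gal},A^\times)\to H^1_{\mathrm{sm}}(\cW,\wh S(A))\to\Hom_{\mathrm{sm}}(S,A^\times)\to0.$$
For $\bS=\gm$ the last map is given by class field theory.
\end{lemm}

\begin{proof}
Put $X=X_*(\bS)$, so that $\wh S(A)=\Hom(X,A^\times)$. Smooth cocycles factor through the relative Weil group $\cW_{L/\qp}$, an extension of $\Gal(L/\qp)$ by $L^\times$. Langlands constructs in \cite{La97} a natural isomorphism $H_1(\cW_{L/\qp},X)\cong S$, under which corestriction from $L^\times$ becomes the norm $\bS(L)\to S$. The universal coefficient theorem gives the sequence without the smoothness conditions. A cocycle is smooth if and only if its restriction to $L^\times$ is smooth. Since the norm is an open map, this holds if and only if the associated character of $S$ is smooth.
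\end{proof}

For $A=\fpb$ the first term vanishes, and smooth cocycles extend uniquely to $\gal$. We write $\Phi_\chi$ for the class attached to a character $\chi$.

\subsection{Langlands Parameters for $G$}

\begin{defi}
A \emph{Langlands parameter} is a continuous homomorphism $\Phi:\gal\to{}^CG(\fpb)$ lying over the projection to $\Gal(L/\qp)$, with $\nu\circ\Phi=\omega$. Parameters are \emph{equivalent} if they are conjugate under $\wh G(\fpb)$. We call $\Phi$ \emph{elliptic} if each of its $n$ projections to $\PGL_2(\fpb)$ is irreducible, that is, if it lies in no proper parabolic subgroup.
\end{defi}

If $\Sigma$ is balanced and supersingular, then $\big((\rho(\Pi_j))_j,\Phi_\chi,\omega\big)$ takes values in $\mathbf H(\fpb)$. Let $\Phi_\Sigma$ be its composite with $\mathbf H\to{}^CG$.

\begin{theo}\label{packets}
The rule $\Sigma|_G\mapsto\Phi_\Sigma$ is a bijection from the supercuspidal $L$-packets of $G$ to the equivalence classes of elliptic parameters. It is compatible with twisting by characters.
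\end{theo}

\begin{proof}
By Tate's theorem $H^2(\gal,\fpb^\times)=0$ (see \cite{Se77}), so every parameter lifts to $\mathbf H(\fpb)$. By Theorem \ref{breuil} and Lemma \ref{langlands}, the conjugacy classes of lifts of elliptic parameters correspond to the balanced supersingular $\Sigma$. Two lifts of one parameter differ by $(\vartheta,\wh N\circ\vartheta,1)$ for a homomorphism $\vartheta:\gal\to(\fpb^\times)^n$. This replaces $\Sigma$ by $\Sigma\otimes(\vartheta\circ\delta)$. Proposition \ref{clifford} now gives the bijection.

The characters of $G$ are the maps $[g,t]\mapsto\chi'(t)$ with $\chi'\circ i=1$. Twisting by such a character multiplies $\Phi_\Sigma$ by the central cocycle $\Phi_{\chi'}$.
\end{proof}

\section{Moduli of Langlands Parameters}

From now on $p\geq5$. We write $\mu=\mu_2^n=\{\pm1\}^n$.

\subsection{Preliminaries}
Let $A$ be a finitely generated $\ZZ/p^a$-algebra. Put $\bA_A=A((T))$, with its usual actions of $\varphi$ and $\Gamma=\zp^\times$, and let $\bW_A$ be the ring $W(\mathbf C^\flat)_A$ of \cite[\S2.2]{EG}. All modules below are projective and \'etale. By \cite[\S2.7]{EG}, extension of scalars is a tensor equivalence from $(\varphi,\Gamma)$-modules over $\bA_A$ to $(\varphi,\gal)$-modules over $\bW_A$. The same holds with $\qp$ replaced by a finite extension.

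A \emph{$(\varphi,\gal)$-torsor} under a smooth affine group over $\zp$ is a torsor on $\Spec\bW_A$, with commuting semilinear actions of $\varphi$ and $\gal$, whose associated vector bundles are $(\varphi,\gal)$-modules.

\begin{defi}
We let $\cX_G$ be the fppf stack of $(\varphi,\gal)$-torsors under ${}^CG$, equipped with an identification of the pushout to $\gm\times\Gal(L/\qp)$ with the torsor defined by $\varepsilon$ and the projection. We define $\cX_S$ in the same way using $\wh S\rtimes\Gal(L/\qp)$, and $\cX_{\mathrm{ad}}$ using $\PGL_2$.
\end{defi}

For stacks of this kind see \cite{Lin} and \cite{Min}. We extend them to all rings in which $p$ is nilpotent by filtered colimits, and we regard $\cX_G$ and $\cX_S$ as stacks over $\Lambda$. By Fontaine's equivalence, $\cX_G(\fpb)$ is the groupoid of Langlands parameters.

For a smooth character $\eta:\qp^\times\to A^\times$, let $\bA(\eta)$ be the rank one module with a basis on which $\varphi$ acts by $\eta(p)$ and $a\in\Gamma$ acts by $\eta(a)$. We use the following result.

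\begin{theo}[\cite{Pham}; see also \cite{EG}, \S7.2]\label{pham}
Let $K/\qp$ be finite. Every rank one $(\varphi,\Gamma)$-module for $K$ with $A$-coefficients is the tensor product of an invertible $A$-module and the module attached to a unique smooth character of the Weil group of $K$. Its endomorphism ring is $A$.
\end{theo}

\subsection{Tori}

\begin{prop}\label{tori}
The stack $\cX_S$ classifies $\wh S$-torsors on $\Spec A$ with a smooth action of $\cW$ compatible with its action on $\wh S$. It is a gerbe, banded by $\wh S^{\gal}$, over the formal scheme of smooth characters of $S$.
\end{prop}

\begin{proof}
Let $(m,g)\in\ZZ\times\gal$ act on $W(\fpb)$ by $\varphi^mg$. The kernel of this action is a copy of $\cW$. Since $A$ is a $\Lambda$-algebra, $A\otimes_{\zp}W(\fpb)$ is the smooth induction of $A$ from $\cW$ to $\ZZ\times\gal$. So smooth induction, followed by extension of scalars to $\bW_A$, is an exact tensor functor from smooth representations of $\cW$ on finite projective $A$-modules to $(\varphi,\gal)$-modules. It sends a character $\eta$ to $\bA(\eta)\otimes\bW_A$.

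The same construction works over $L$. It commutes with restriction, and on characters it is the construction of Theorem \ref{pham}. We obtain a morphism to $\cX_S$ from the stack in the statement. Both stacks satisfy descent along $L/\qp$. Over $L$ the torus is split, and the morphism is an equivalence by Theorem \ref{pham}.

The second claim follows from Lemma \ref{langlands}, since its $\Ext^1$ term vanishes fppf locally and the automorphism group of a cocycle is $\wh S^{\gal}$.
\end{proof}

Let $\zeta=(\zeta_1,\ldots,\zeta_n)\in\{1,\omega\}^n$, viewed as a character of $(\qp^\times)^n$. Let $\cT_\zeta$ be the formal scheme of smooth characters $\chi$ of $S$ with $\chi\circ i=\zeta$. It is empty unless $\zeta$ factors through the image of $i$. Let $\cS_\zeta$ be the stack of objects $Q$ of $\cX_S$ equipped with an isomorphism $\wh\imath_*Q\cong(\bA(\zeta_j))_j$.

The map $\wh\imath:\wh S^{\gal}\to\gm^n$ is surjective, because $\wh\imath\circ\wh N$ is squaring. Hence $q:\cS_\zeta\to\cT_\zeta$ is a gerbe banded by $\cZ$. An element $\eta\in V^n$ acts on $\cS_\zeta$ by multiplying the action of $\cW$ by $\wh N\circ\eta$. It acts compatibly on $\cT_\zeta$ by $\chi\mapsto\chi\cdot(\eta\circ N)$.

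\begin{coro}\label{torusfunctor}
Let $\kappa$ be a character of $\cZ$, and suppose $\cT_\zeta$ is nonempty. There is a $V^n$-equivariant fully faithful functor $F_S:\Dfp(S,\zeta)\to\Dc(\cS_\zeta)$ with values in complexes of weight $\kappa$. It sends a character $\chi:S\to\fpb^\times$ to the simple sheaf of weight $\kappa$ at the point $\chi$.
\end{coro}

\begin{proof}
Here $C=i((\qp^\times)^n)$. The group $S/C$ is the product of a finite group, a group $\zp^a$ and a group $\ZZ^b$. So $\cT_\zeta$ is Noetherian and affine, and its coherent sheaves are the finitely generated objects of $\Rep_\Lambda(S,\zeta)$. Each of them is an iterated extension of finitely generated modules over copies of the regular ring $\fpb[\ZZ^b]$. Therefore $\Dfp(S,\zeta)=\Dc(\cT_\zeta)$.

Extend $\kappa$ to a character $\lambda$ of $\wh S$. Pushing out the torsor on $\Spec A$ of Proposition \ref{tori} along $\lambda$ gives a line bundle $\mathcal L_\lambda$ of weight $\kappa$ on $\cS_\zeta$. It is $V^n$-equivariant, since $V^n$ does not change the underlying torsor. Put $F_S=\mathcal L_\lambda\otimes q^*(-)$. This is fully faithful because $\cZ$ is diagonalizable.
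\end{proof}

\subsection{The Group $\PGL_2$}
For $\zeta\in\{1,\omega\}$, let $\cX^\zeta$ be the stack over $\zp$ of pairs $(D,\theta)$, where $D$ is a $(\varphi,\Gamma)$-module of rank $2$ and $\theta:\wedge^2D\xrightarrow{\sim}\bA(\zeta\varepsilon)$. It is a Noetherian formal algebraic stack by \cite{EG}. It is flat, because its versal rings are framed deformation rings with fixed determinant, and these are $p$-torsion free by \cite{BIP}.

For $\eta\in V$, let $D(\eta)$ be the module $D$ with $\varphi$ multiplied by $\eta(p)$ and $a\in\Gamma$ multiplied by $\eta(a)$. The maps $t_\eta(D,\theta)=(D(\eta),\theta)$ define a strict action of $V$ on $\cX^\zeta$.

\begin{prop}\label{tate}
The morphism $[\cX^1/V]\sqcup[\cX^\omega/V]\to\cX_{\mathrm{ad}}$ is a gerbe banded by $\mu_2$.
\end{prop}

\begin{proof}
Let $P\in\cX_{\mathrm{ad}}(A)$, viewed as a torsor over $\bA_A$.

\emph{Uniqueness of lifts.} Lifts of $P$ to $\cX^\zeta$ and $\cX^{\zeta'}$ differ by a rank one module $\mathcal M$ together with an isomorphism $\mathcal M^{\otimes2}\cong\bA(\zeta'/\zeta)$. By Theorem \ref{pham}, $\mathcal M=\bA(\eta)\otimes M$ with $\eta^2=\zeta'/\zeta$ and $M$ an invertible $A$-module. Evaluating at $-1$ gives $\zeta=\zeta'$. Then $\eta$ is, locally on $\Spec A$, a unique element of $V$, and $M$ is a line bundle with a trivialization of its square. So it suffices to show that $P$ lifts \'etale locally on $\Spec A$.

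\emph{Existence of lifts.} Forgetting $\varphi$ and $\Gamma$, the lifts $(D,\theta)$ of $P$ form a $\mu_2$-gerbe on $\Spec\bA_A$. The map $\varphi$ is a universal homeomorphism. Hence the abstract group $\Delta=\varphi^{\ZZ}\times\Gamma$ acts on the \'etale topos of $\bA_A$, and the gerbe is $\Delta$-equivariant. Its class
$$c_\zeta\in H^2_\Delta(\bA_A,\mu_2)$$
vanishes if and only if there is a lift carrying commuting actions of $\varphi$ and $\Gamma$, the latter possibly discontinuous.

By the Gabber--Fujiwara theorem (see \cite[\S2]{BC}), $A((T))$ has the same cohomology with $\mu_2$-coefficients as the $T$-henselization of $A[T]$ with $T$ inverted. The affine analog of proper base change (\cite{Ga94}) and purity then give
$$H^j(\bA_A,\mu_2)=H^j(A,\mu_2)\oplus\big(H^{j-1}(A,\ZZ/2)\cup(T)\big),$$
where $(T)$ is the Kummer class. For $\gamma\in1+p\zp$ the unit $\gamma(T)/T$ is a square, so $1+p\zp$ acts trivially on these groups. Being uniquely $2$-divisible, it has no higher cohomology in them. We obtain a spectral sequence
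$$H^i\big(\varphi^{\ZZ}\times\mu_{p-1},H^j(\bA_A,\mu_2)\big)\Longrightarrow H^{i+j}_\Delta(\bA_A,\mu_2),$$
and the cohomology of $\varphi^\ZZ\times\mu_{p-1}$ commutes with filtered colimits.

Let $x$ be a closed point of $\Spec A$. Compare the colimit of these spectral sequences over the \'etale neighborhoods of $x$ with the colimit over the finite extensions of its residue field. In both cases the groups $H^j$ become $\mu_2,\ZZ/2,0,\ldots$, so the two colimits agree. Thus $c_\zeta$ dies on an \'etale neighborhood of $x$ as soon as it dies over $\fpb$ at $x$.

There, $P$ is a projective representation of $\gal$, which lifts by Tate's theorem. Every character $\qp^\times\to\fpb^\times$ is a square or $\omega$ times a square. So a twist of the lift has determinant $\zeta\varepsilon$ for some $\zeta\in\{1,\omega\}$, and $c_\zeta$ dies for this $\zeta$.

\emph{Continuity.} Let $(D,\theta)$ be the lift obtained. Write $D$ as a summand of a free module. Applying $\gamma$ to coordinates and projecting gives a continuous family of semilinear automorphisms of $D$, for $\gamma$ near $1$. The ring $\bA_A$ is a complete Tate ring and $\GL_2\to\PGL_2\times\gm$ is \'etale. So each member of the family can be corrected, by a unique linear automorphism near the identity, to be compatible with $\theta$ and with the action on $P$. By uniqueness, this defines a continuous action of a small open subgroup of $1+p\zp$. It differs from the given action by a homomorphism to $\mu_2(\bA_A)$, which is trivial because that subgroup is $2$-divisible. Hence $\Gamma$ acts continuously on $D$.
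\end{proof}

\subsection{The Group $G$}
For $\zeta\in\{1,\omega\}^n$, put $\cX^\zeta=\prod_j\cX^{\zeta_j}$ and $\cU_\zeta=\cX^\zeta\times_{\zp}\cS_\zeta$. Let $V^n$ act diagonally on $\cU_\zeta$.

\begin{prop}\label{stack}
The stack $\cX_G^+=\bigsqcup_\zeta[\cU_\zeta/V^n]$ is a gerbe over $\cX_G$, banded by $\mu$. An element $e$ of the band acts on an object $(D,Q)$ of $\cU_\zeta$ by $(e,\wh N(e))$.
\end{prop}

\begin{proof}
By \eqref{square}, a ${}^CG$-torsor together with a lift of its projection from $\PGL_2^n$ to $\GL_2^n$ is the same thing as an $\mathbf H$-torsor. In our situation this is a pair $(D,Q)$, with $Q\in\cX_S$, together with an isomorphism $\wedge^2D\cong\bA(\varepsilon)\otimes\wh\imath_*Q$. To give $\theta$ is then to give an isomorphism $\wh\imath_*Q\cong\bA(\zeta)$. Hence
$$\cX_G\times_{\cX_{\mathrm{ad}}^n}\cX^\zeta\cong\cU_\zeta.$$
The kernel of $\mathbf H\to{}^CG$ consists of the elements $(a,\wh N(a),1)$. So the actions of $V^n$ and $\mu$ on the left become the stated actions on the right. Now pull back the gerbe of Proposition \ref{tate}.
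\end{proof}

In particular, $\cX_G$ is a Noetherian formal algebraic stack. The category $\Dc(\cX_G^+)$ is a direct sum over the characters $w$ of the band. We write $\Dc(\cX_G)_w$ for the summands; the one with $w=1$ is $\Dc(\cX_G)$.

The automorphism group scheme of a point of $\cX_G^+$ above a parameter $\Phi$ is
$$S_\Phi^+=S_\Phi\times_{\PGL_2^n}\SL_2^n.$$
It contains the central subgroups $\cZ\times1$ and $1\times\mu$, and the latter is the band.

\section{The Correspondence}

\subsection{The Group $\GL_2(\qp)$}
Let $\zeta\in\{1,\omega\}$. The stack of \cite{DEG} has determinant $\zeta\varepsilon^{-1}$, and we identify it with $\cX^\zeta$ by a cyclotomic twist. A sheaf on $\cX^\zeta$ is \emph{odd} if the automorphism $-1$ of $(D,\theta)$ acts on it by $-1$.

\begin{theo}[Dotto--Emerton--Gee]\label{DEG}
Colmez's construction $D\mapsto D^\natural\boxtimes\mathbf P^1$, applied to the universal $(\varphi,\Gamma)$-module and twisted by a fixed character, defines a pro-coherent sheaf $L_\infty$ of right $\zp[[\GL_2(\qp)]]_\zeta$-modules on $\cX^\zeta$.
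\begin{enumerate}[(a)]
\item The functor $F_\zeta=L_\infty\otimes^L_{\zp[[\GL_2(\qp)]]_\zeta}-$ is a $\zp$-linear fully faithful functor from $\Dfp(\GL_2(\qp),\zeta)_{\zp}$ to $\Dc(\cX^\zeta)$.
\item If $\Pi$ is absolutely irreducible and supersingular, then $F_\zeta(\Pi)$ is the simple odd sheaf at the closed point $\rho(\Pi)$, placed in degree $0$.
\end{enumerate}
\end{theo}

Part (a) is \cite[Theorem 1.1.1]{DEG}. Part (b) follows from the identification of $F_\zeta$, on each block, with the functor of \cite{JNWE}; see \cite[\S1.1]{DEG} and \cite[\S1.2]{JNWE}.

\begin{lemm}\label{equivariant}
The functor $F_\zeta$ takes odd values. It is $V$-equivariant, where $\eta\in V$ acts on representations by twisting with $\eta\circ\det$.
\end{lemm}

\begin{proof}
The first claim holds because $-1$ acts on $L_\infty$ by $-1$. The second is Colmez's twisting computation (\cite[\S II.1]{Co10}), which we repeat in order to check the cocycle condition.

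Let $\sigma_a$ denote the action of $a\in\Gamma$, and let $\psi$ be the usual left inverse of $\varphi$. The module $D\boxtimes\mathbf P^1$ consists of the pairs $(z_1,z_2)\in D^2$ with $(1-\varphi\psi)z_2=w_D\big((1-\varphi\psi)z_1\big)$, where
$$w_D(z)=\lim_{m\to\infty}\sum_{u\in(\ZZ/p^m)^\times}\beta(u)(1+T)^{1/u}\sigma_{-1/u^2}\varphi^m\psi^m\big((1+T)^{-u}z\big).$$
The character $\beta$ depends only on $\zeta$. The group $\GL_2(\qp)$ acts as follows.
\begin{itemize}
\item The center acts by $\beta$, and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges $z_1$ and $z_2$.
\item For $a\in\zp^\times$, the matrix $\diag(a,1)$ sends $(z_1,z_2)$ to $(\sigma_az_1,\beta(a)\sigma_a^{-1}z_2)$.
\item The matrix $\diag(p,1)$ sends $(z_1,z_2)$ to the pair $(z_1',z_2')$ with $\varphi\psi z_1'=\varphi z_1$ and $z_2'=\beta(p)\psi z_2$.
\item For $b\in p\zp$, the matrix $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ multiplies $z_1$ by $(1+T)^b$. On $\varphi\psi z_2$ it acts by a composite of two copies of $w_D$, one operator $\sigma_{a^2}$, a scalar, and powers of $1+T$.
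\end{itemize}
The submodule $D^\natural\boxtimes\mathbf P^1$ consists of the pairs all of whose translates by powers of $\diag(p,1)$ have first coordinate in $D^\natural$.

Replacing $D$ by $D(\eta)$ multiplies $\varphi$ and $\psi$ by $\eta(p)$, and $\sigma_a$ by $\eta(a)$. It therefore leaves $\varphi\psi$ and $D^\natural$ unchanged, and multiplies $w_D$ by $\eta(-1)$. The formulas above show that
$$\iota_\eta(z_1,z_2)=(z_1,\eta(-1)z_2)$$
is a topological isomorphism $(D^\natural\boxtimes\mathbf P^1)\otimes(\eta\circ\det)\to D(\eta)^\natural\boxtimes\mathbf P^1$. It is natural in $D$ and in the coefficient ring, and $\iota_\eta\iota_{\eta'}=\iota_{\eta\eta'}$.

We obtain isomorphisms $t_\eta^*L_\infty\cong L_\infty\otimes(\eta\circ\det)$ satisfying the cocycle condition. They induce isomorphisms of functors $t_\eta^*\circ F_\zeta\cong F_\zeta\circ(-\otimes\eta)$ with the same property. The obstructions to higher coherence lie in positive-degree cohomology of $V$ with coefficients in $\zp$-modules, so they vanish.
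\end{proof}

\subsection{The Group $G$}

\begin{theo}\label{main}
Let $\kappa$ be a character of $\cZ$.
\begin{enumerate}[(a)]
\item There is a $\Lambda$-linear, exact, fully faithful functor $\fA_\kappa:\Dfp(G)\to\Dc(\cX_G)_{w_\kappa}$, and $\cZ$ acts on its values by $\kappa$.
\item It induces a fully faithful, colimit preserving functor $D(\Rep_\Lambda(G))\to\operatorname{Ind}\Dc(\cX_G)_{w_\kappa}$.
\item There exists $\kappa$ with $w_\kappa=1$ if and only if the half-sum of the positive coroots of $\bG^{\mathrm{ad}}$ lifts to a cocharacter of $\bG$ over $\overline{\mathbb Q}_p$. This holds whenever the center of $\bG$ is connected.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Decompose representations of $G$ according to the action of $\{\pm1\}^n$. The characters of this group are the restrictions of the $\zeta\in\{1,\omega\}^n$. If $\zeta$ does not factor through the image of $i$, then the corresponding summand is zero and $\cU_\zeta$ is empty. Otherwise let $\xi$ be the character $(a,i(b))\mapsto\zeta(ab)$. By \eqref{extend} and Lemma \ref{descent}(a), the summand of $\Dfp(G)$ attached to $\zeta$ is
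$$\Dfp(G^\flat,\xi)\cong\Dfp(\wt G,\xi)^{V^n}.$$
Consider the composite
\begin{align*}
\wt F:\ \Dfp(\wt G,\xi)&\cong\bigotimes_{j=1}^n\Dfp(\GL_2(\qp),\zeta_j)_{\zp}\otimes_{\zp}\Dfp(S,\zeta)\\
&\longrightarrow\bigotimes_{j=1}^n\Dc(\cX^{\zeta_j})\otimes_{\zp}\Dc(\cS_\zeta)\longrightarrow\Dc(\cU_\zeta).
\end{align*}
The first equivalence is Lemma \ref{kunG}, applied $n$ times. The second functor is $F_{\zeta_1}\otimes\cdots\otimes F_{\zeta_n}\otimes F_S$. It is fully faithful by Theorem \ref{DEG} and Corollary \ref{torusfunctor}. The third is fully faithful by Lemma \ref{kunX}, applied $n$ times.

All three functors are $V^n$-equivariant, by Lemma \ref{equivariant} and Corollary \ref{torusfunctor}. Taking fixed points and using Lemma \ref{descent}(b), we obtain a fully faithful functor
$$\Dfp(G^\flat,\xi)\longrightarrow\Dc([\cU_\zeta/V^n]).$$
Let $\fA_\kappa$ be the sum of these functors over $\zeta$. By construction, the pullback of $\fA_\kappa(\pi)$ to $\cU_\zeta$ is $\wt F(\ind_{G^\flat}^{\wt G}\pi)$.

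The automorphism $(e,z)\in\mu\times\cZ$ of $(D,Q)$ acts on the values of $\wt F$ by $e_1\cdots e_n\kappa(z)$. So $\cZ$ acts by $\kappa$. By Proposition \ref{stack}, the band acts by $w_\kappa$.

(b) Let $U\subset G$ be a torsion-free open pro-$p$ subgroup. Then $\cind_U^G(\fpb)$ is a compact generator of $D(\Rep_\Lambda(G))$. This is proved in \cite{Sch15} for $\Lambda=\fpb$. The case $\Lambda=W(\fpb)$ follows, since $\RHom_\Lambda(\fpb,-)$ commutes with sums and detects nonzero torsion complexes. So the compact objects lie in $\Dfp(G)$. Restrict $\fA_\kappa$ to them and pass to Ind-categories.

(c) Every $\kappa$ is the restriction of some $\lambda\in X_*(\bS)$. We have $w_\kappa=1$ if and only if all coordinates of $N\circ\lambda\in\ZZ^n$ are odd. By Lemma \ref{model}, a cocharacter of the diagonal torus of $\bG$ is represented by a triple $(m,m',\lambda)\in\ZZ^n\times\ZZ^n\times X_*(\bS)$ with $m+m'+N\circ\lambda=0$. Its pairings with the simple roots are the coordinates of $m-m'$. We can solve $m-m'=(1,\ldots,1)$ exactly when $N\circ\lambda$ has odd coordinates. If the center $\ker N$ is connected, then $N$ is surjective on cocharacters, and such a $\lambda$ exists.
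\end{proof}

\subsection{$L$-packets}
Let $\mathcal R^{\mathrm{sc}}$ be the category of finite length objects of $\Rep_\Lambda(G)$ whose constituents are admissible and supercuspidal. Let $\mathcal C^{\mathrm{ell}}$ be the category of $w_\kappa$-twisted coherent sheaves on $\cX_G$ which have weight $\kappa$ and are supported at finitely many elliptic parameters.

\begin{coro}\label{labels}
The functor $\fA_\kappa$ restricts to an equivalence $\mathcal R^{\mathrm{sc}}\cong\mathcal C^{\mathrm{ell}}$ of abelian categories. It matches the members $\pi$ of the packet $\Sigma|_G$ with the irreducible representations $\tau$ of $S^+_{\Phi_\Sigma}$ on which $\cZ$ acts by $\kappa$ and the band acts by $w_\kappa$. The multiplicity of $\pi$ in $\Sigma|_G$ is $\dim\tau$.
\end{coro}

\begin{proof}
After a twist we may assume that $\Sigma=\Pi_1\boxtimes\cdots\boxtimes\Pi_n\boxtimes\chi$ has $\chi\circ i=\zeta\in\{1,\omega\}^n$. Resolving each $\Pi_j$ by its Hecke operator, and $\chi$ by a Koszul complex, shows that $\Sigma\in\Dfp(\wt G,\xi)$. Let $x$ be the closed point $((\rho(\Pi_j))_j,\chi)$ of $\cU_\zeta$. Its automorphism group is $\mu\times\cZ$. Let $\mathcal O_x$ be the simple sheaf at $x$ of weight $(e,z)\mapsto e_1\cdots e_n\kappa(z)$. We claim that $\wt F(\Sigma)\cong\mathcal O_x$.

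Since $p$ acts trivially on $\Pi_j$, we have $\Pi_j\cong\pi(r,0,\omega^s)$ for some $r,s$. So $\Pi_j$ has a model $\Pi_j^0$ over $\mathbb F_p$. Put
$$M=\Pi_1^0\boxtimes^L\cdots\boxtimes^L\Pi_n^0\boxtimes^L\chi.$$
Then $M$ lies in degrees $\leq0$, its $H^0$ is $\Sigma$, and its other cohomology groups are sums of copies of $\Sigma$. Therefore, on any open substack, $\wt F(M)$ and $\wt F(\Sigma)$ have the same highest nonzero cohomology sheaf, in the same degree. By Theorem \ref{DEG}(b) and Corollary \ref{torusfunctor}, $\wt F(M)$ is supported at $x$, lies in degrees $\leq0$, and has $H^0=\mathcal O_x$. The same is thus true of $\wt F(\Sigma)$.

Suppose the lowest nonzero cohomology sheaf of $\wt F(\Sigma)$ lies in degree $a<0$. It has finite length and the same weight as $\mathcal O_x$, so it contains $\mathcal O_x$. This gives a nonzero map $\wt F(\Sigma)\to\wt F(\Sigma)[a]$, contradicting full faithfulness. The claim follows.

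By Theorem \ref{breuil}, every elliptic point of $\cU_\zeta$ arises from exactly one $\Sigma$. Since $\wt F$ is bijective on $\Hom$ and $\Ext^1$, it restricts to an equivalence between the finite length categories generated by the $\Sigma$ and by the $\mathcal O_x$. Taking $V^n$-equivariant objects and using Proposition \ref{clifford}, we get $\mathcal R^{\mathrm{sc}}\cong\mathcal C^{\mathrm{ell}}$.

The point $x$ lies above $\Phi_\Sigma$, and the simple sheaves at its image in $\cX_G^+$ are the irreducible representations of $S_{\Phi_\Sigma}^+$. The multiplicity of $\pi$ in $\Sigma|_G$ equals that of $\Sigma$ in $\ind_{G^\flat}^{\wt G}(\pi)$. This in turn is the multiplicity of $\mathcal O_x$ in the pullback of $\tau$, which is $\dim\tau$.
\end{proof}

\subsection{The Group $\UU(1,1)$}
Let $E/\qp$ be a quadratic extension, with conjugation $c$ and quadratic character $\eta_E$. Take $\bS=\Res_{E/\qp}\gm$, with $i$ the inclusion and $N$ the norm. The unitary group of the split form $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ consists of the $h\in\GL_2(E)$ with $h^c=h/\det h$. By Hilbert's Theorem 90, the map $[g,t]\mapsto tg$ identifies $G$ with this group.

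The center is connected and $\cZ=\{\pm1\}$. Taking $\kappa$ nontrivial, Theorem \ref{main} embeds $\Dfp(G)$ in the untwisted category $\Dc(\cX_G)$.

The map $[g,(t_1,t_2),\nu]\mapsto(g/t_2,\nu)$ identifies the identity component of ${}^CG$ with $\GL_2\times\gm$. In these coordinates the parameter of $\Sigma=\Pi\boxtimes\chi$ restricts to the Galois group $\gal_E$ of $E$ as
\begin{equation}\label{bc}
\rho(\Pi)|_{\gal_E}\otimes(\chi^c)^{-1}.
\end{equation}
The group $S_{\Phi_\Sigma}/\cZ$ is the stabilizer of $(\rho(\Pi),\chi)$ in $V$. This is $\{1,\eta_E\}$ if $\rho(\Pi)\cong\rho(\Pi)\otimes\eta_E$, and it is trivial otherwise. Accordingly, the packet has two members or one.

\emph{Unramified $E$.} Here all supercuspidal packets have two members. Let $\omega_2$ be the character of $E^\times$ which is trivial on $p$ and reduces units modulo $p$, and let $\mu_{-1}$ be the unramified quadratic character of $E^\times$. Take $\Pi=\pi(r,0,1)$ and $\chi=\omega_2^{r+(1-p)k}$. For a Teichm\"uller unit $a$, the element $\diag(a,(a^c)^{-1})=(a^c)^{-1}\diag(N(a),1)$ acts on the highest weight vector of $\operatorname{Sym}^r\subset\Pi$ by
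$$a^{(p+1)r}\chi(a^c)^{-1}=a^{r+(1-p)k}.$$
Hence $\Sigma|_G$ contains the representation denoted $(\omega^k\circ\det)\otimes\boldsymbol\pi_r$ in \cite{Ko16}. The representation \eqref{bc} equals
$$\mu_{-1}\omega_2^{p+(1-p)(k+r+1)}\oplus\mu_{-1}\omega_2^{p+(1-p)k}.$$
An elliptic parameter is determined by this pair of distinct characters. So $\Phi_\Sigma$ is the parameter ${}^C\varphi_{k+r+1,k}$ of the appendix of \cite{Ko16}, written in the coordinates $[g,x]\mapsto(xg,x^2)$. Thus Theorem \ref{packets} specializes to Kozio\l's bijection, and $\fA_\kappa$ induces that bijection on supports.

\emph{Ramified $E$.} Each $\zeta\in\{1,\omega\}$ has two extensions $\chi$ to $E^\times$. The group $V$ permutes them transitively, with stabilizer $\{1,\eta_E\}$. By Theorem \ref{breuil}, there are $p$ supersingular representations $\Pi$ with central character $1$ or $\omega$. Exactly one of them, with $r=(p-1)/2$, is fixed by $\eta_E$. So there are $(p+1)/2$ supercuspidal packets. One has two members and the others are singletons. For the singletons, \eqref{bc} is irreducible. These parameters are therefore stable in the sense of \cite{Ko16}, where it is shown that no stable parameters exist for unramified $E$.

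\subsection{Remarks}

\noindent(1) The condition in Theorem \ref{main}(c) also holds for some groups with disconnected center, such as $\mathrm{SO}_4$ and $\mathrm{GSpin}_4$. It fails for $\SL_2$. There $S_\Phi^+$ is cyclic of order $4$ or quaternion of order $8$, so Corollary \ref{labels} gives either two members or one member of multiplicity two. This agrees with \cite{Ab14}.

\vspace{.5\baselineskip}
\noindent(2) For $p=2$ and $p=3$ we have proved only the results of Sections 4 and 5, since Theorem \ref{DEG} requires $p\geq5$. We do not determine the essential image of $\fA_\kappa$ outside the elliptic locus, and we do not treat inner forms which are not quasisplit.

\end{document}
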